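# Real-Time Path Integrals on Manifolds with Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Schrödinger group of a Laplace type operator on a compact Riemannian $n$-manifold with boundary is a limit of Feynman integrals over piecewise billiard trajectories. The boundary may have any smooth shape, and the boundary conditions include those of Dirichlet and Neumann. A time step of length $\varepsilon$ is regularized by an imaginary part of size $\varepsilon^{1+\alpha}$, and convergence holds for every $\alpha<1/n$. For surfaces this exponent is optimal. On every smoothly bounded planar domain, the formula holds for $\alpha<1/2$ and fails for $\alpha>1/2$, because of caustics formed by rays that skip along the boundary.

## 1 Introduction

Let $M$ be a compact Riemannian manifold of dimension $n\ge2$ with smooth boundary, and let $V\in C^\infty(M)$ be real. A quantum particle confined to $M$ obeys the Schrödinger equation
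$$i\partial_tu=(\Delta+V)u,\qquad u|_{\partial M}=0,\qquad u(0,\cdot)=u_0,$$
where $\Delta\ge0$. Following Feynman [12], one expects to find $u$ by summing over paths, with a change of sign at each bounce off the wall:
$$u(t,x)=\frac1Z\int\exp\Big(i\int_0^t\tfrac14|\dot\gamma|^2-V(\gamma)\,ds\Big)(-1)^{\mathrm{refl}(\gamma)}u_0(\gamma(t))\,\mathcal D\gamma. \tag{1.1}$$
On an interval, this is the method of images [15]. At a curved wall there is no exact formula of this kind, and billiard trajectories take no account of diffraction.

In imaginary time, this does not matter. Andersson and Driver [1] and Bär and Pfäffle [3] obtained the heat semigroup of a closed manifold from integrals over piecewise geodesics. Ludewig [18] extended this to manifolds with boundary, using the spaces $H^{\mathrm{refl}}_{x;\tau}(M)$ of piecewise *reflected* geodesics subordinate to a partition $\tau$. There the Gaussian weight is a probability density, which provides the norm bound required by Chernoff's product formula.

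In real time that bound is lost. Convergence theorems are known on $\mathbb R^n$ (Nelson [21], Fujiwara [13]) and, with cutoffs and the Van Vleck amplitude, on closed manifolds (Miyanishi [20], Fukushima [14]); see [8] for Lie groups. For Euclidean domains with Dirichlet conditions, a different prescription, which discards the paths with a vertex outside the domain, is studied in [11, 9, 10]. Sums over reflected paths are discussed in the physics literature, for example in [2]. We know of no convergence theorem for them at a curved boundary, even at a fixed non-real time.

In this paper we prove such a theorem. The integrals in (1.1) do not converge absolutely, so we give the mass a small imaginary part, as in [5, 21]. For a partition $\tau$ with steps $\varepsilon_j=\tau_j-\tau_{j-1}$, put $\eta_j=\varepsilon_j^\alpha$. We show that for $0<\alpha<1/n$ and all $u_0\in L^2(M)$,
$$u(t,x)=\lim_{|\tau|\to0}\frac1{Z_\tau}\int_{H^{\mathrm{refl}}_{x;\tau}(M)}\exp\Big(i\sum_j\int_{\tau_{j-1}}^{\tau_j}\frac{|\dot\gamma|^2}{4(1-i\eta_j)}-V(\gamma)\,ds\Big)(-1)^{\mathrm{refl}(\gamma)}u_0(\gamma(t))\,d\gamma \tag{1.2}$$
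in $L^2(M)$, along any sequence of partitions. Only one limit is taken, since the regularization disappears with the mesh. No assumption is made on the convexity of the boundary or on the billiard dynamics. The result holds on vector bundles, for all involutive boundary conditions in the sense of [18].

We also show that the regularization cannot be weakened at will. If a surface has one strictly convex boundary point, then (1.2) fails for every $\alpha>1/2$. The reason is the following. The damping suppresses steps longer than $\ell=(\varepsilon/\eta)^{1/2}$. Rays of length $\ell$ that skip along the boundary form caustics at depth $\ell^2$. The wave function resolves these caustics once $\ell^2$ exceeds $\varepsilon^{1/2}$, that is, once $\eta<\varepsilon^{1/2}$.

The complex measure in (1.2) has total variation $\prod_j(1+\eta_j^{-2})^{n/4}$, so convergence is due to cancellation. We find it along single trajectories. There the Fresnel integral is a Fourier transform, which the Carleson–Hunt theorem [6, 16] controls, and Calderón's transference argument [4] carries this bound to the flow. Thus we never have to describe the glancing rays; it suffices that there are few of them. The passage to the Lipschitz double is borrowed from [19, 22], and the parametrix in Lemma 3.4 is the classical Gaussian one. Caustics of rays skipping along a convex boundary also govern dispersion for the wave equation [17].

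Section 2 states the results and reduces them to two propositions about a single time step. These are proved in Sections 3 and 4.

## 2 Reflecting Path Integrals in Real Time

Let $\mathcal V$ be a Hermitian vector bundle over $M$ with a metric connection $\nabla$. An *involutive boundary condition* is given by a parallel symmetric endomorphism $B$ of $\mathcal V|_{\partial M}$ with $B^2=1$. Let $\Delta=\nabla^*\nabla$ be the self-adjoint operator with form domain
$$\{u\in H^1(M,\mathcal V):Bu=u\text{ on }\partial M\}.$$
The choices $B=-1$ and $B=1$ give the Dirichlet and Neumann conditions. We write $\|\cdot\|=\|\cdot\|_0$ for the $L^2$ norm and $\|\cdot\|_1$ for the $H^1$ norm.

Let $L=\Delta+V$, where $V$ is a smooth symmetric endomorphism field that commutes with $B$ on $\partial M$. The last condition is empty if $B=\pm1$ or if $V$ is scalar.

Almost every $v\in TM$ is the initial velocity of a reflected geodesic $\gamma_v$ which has finitely many reflections in bounded time, all transversal. The resulting flow preserves the Liouville measure [7, Ch. 6]. For $\tau=\{0=\tau_0<\dots<\tau_N=t\}$, the space $H^{\mathrm{refl}}_{x;\tau}(M)$ consists of the continuous paths starting at $x$ that are reflected geodesics on each $[\tau_{j-1},\tau_j]$. As in [18], it carries the measure $d\gamma=\prod_j\varepsilon_j^{n/2}dv_j$, where $v_j=\dot\gamma(\tau_{j-1}+)$.

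Let $\mathcal P_B(\gamma)$ be the value at time $t$ of the solution of $\frac{\nabla}{ds}\mathcal P=iV\mathcal P$, $\mathcal P(0)=1$, with $B$ applied at each reflection. It is unitary. For $V=0$ it is the $B$-parallel transport $[\gamma\|_0^t]_B$. Given $\eta_j>0$, set $Z_\tau=\prod_j(4\pi(i+\eta_j))^{n/2}$ and
$$U_\tau u(x)=\frac1{Z_\tau}\int_{H^{\mathrm{refl}}_{x;\tau}(M)}\exp\Big(\sum_j\frac{i}{4(1-i\eta_j)}\int_{\tau_{j-1}}^{\tau_j}|\dot\gamma|^2ds\Big)\mathcal P_B(\gamma)^{-1}u(\gamma(t))\,d\gamma .$$
The integral converges absolutely for almost every $x$. We put $z_j=(i+\eta_j)\varepsilon_j$.

**Theorem 2.1 (The Schrödinger Group as a Reflecting Path Integral).** *Let $0<\alpha<1/n$, $0<\mu<(1-n\alpha)/2$ and $t>0$. Suppose that $\varepsilon_j^\alpha\le\eta_j\le1$ for all $j$. For all sufficiently fine partitions,*
$$\big\|U_\tau-e^{-i\varepsilon_1V}e^{-z_1\Delta}\cdots e^{-i\varepsilon_NV}e^{-z_N\Delta}\big\|\le C|\tau|^\mu \tag{2.1}$$
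*in the operator norm of $L^2(M,\mathcal V)$, with $C$ independent of $\tau$ and of the $\eta_j$. If $|\tau|\to0$ and $\max_j\eta_j\to0$, then*
$$U_\tau u\longrightarrow e^{-itL}u\qquad\text{for all }u\in L^2(M,\mathcal V).$$

For $V=0$, estimate (2.1) says that $\|U_\tau-e^{-(z_1+\dots+z_N)\Delta}\|\le C|\tau|^\mu$.

**Theorem 2.2 (Optimality of the Exponent).** *Let $M$ be a surface whose boundary is strictly convex at some point. Let $L=\Delta$ act on functions, with Dirichlet or Neumann conditions, and let $\eta_j=\varepsilon_j^\alpha$ with $\alpha>1/2$. For every $t>0$ outside a countable set, there are $u\in L^2(M)$ and partitions with $|\tau|\to0$ along which $U_\tau u$ does not converge to $e^{-itL}u$.*

**Example 2.3 (Planar Billiards).** A smoothly bounded domain in $\mathbb R^2$ is strictly convex at a boundary point farthest from the origin. Hence the critical exponent in (1.2) is $1/2$ for every such domain.

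**Remark 2.4.** Products with flat tori give counterexamples for $\alpha>1/2$ in every dimension. We do not decide the range $1/n\le\alpha\le1/2$. The partitions in Theorem 2.2 have unequal steps, and we do not prove divergence for equidistant ones.

For $\operatorname{Re}z>0$, define the Gaussian $G_z(s)=(4\pi z)^{-n/2}e^{-s^2/4z}$ and the operator
$$P_zu(x)=\int_{T_xM}G_z(|v|)\,[\gamma_v\|_0^1]_B^{-1}u(\gamma_v(1))\,dv. \tag{2.2}$$
Let $A_z$ be the operator obtained by replacing the transport in (2.2) with $\mathcal P_B^{-1}$ of the same path, traversed in time $\operatorname{Im}z$. Fubini's theorem and a rescaling of the $v_j$ give
$$U_\tau=A_{z_1}\cdots A_{z_N}.$$
The theorems rest on the next two propositions.

**Proposition 2.5.** *Let $\alpha,\mu$ be as in Theorem 2.1, and let $z=\sigma+i\varepsilon$ with $\varepsilon$ small and $\varepsilon^{1+\alpha}\le\sigma\le\varepsilon$. For $j,k\in\{0,1\}$ and $u,w$ in the form domain,*
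$$|\langle(P_z-e^{-z\Delta})u,w\rangle|\le C\varepsilon^\mu\sigma^{(j+k)/2}\|u\|_j\|w\|_k. \tag{2.3}$$
*Moreover,*
$$\|A_z-e^{-i\varepsilon V}P_z\|\le C\varepsilon^{1+\mu}. \tag{2.4}$$

**Proposition 2.6.** *Let $M$ and $L$ be as in Theorem 2.2. If $\varepsilon\to0$ and $0<\sigma=o(\varepsilon^{3/2})$, then $\|P_{\sigma+i\varepsilon}\|\to\infty$.*

*Proof of Theorem 2.1.* Put
$$[u]_\sigma^2=\|u\|^2-\|e^{-\sigma(\Delta+1)/2}u\|^2.$$
Splitting the spectrum of $\sigma(\Delta+1)$ at $1$ gives $u=u'+u''$ with $\sigma^{1/2}\|u'\|_1+\|u''\|\le C[u]_\sigma$. Set $\tilde P=e^{-\sigma}P_z$ and $\tilde S=e^{-\sigma}e^{-z\Delta}$. By (2.3),
$$|\langle(\tilde P-\tilde S)u,w\rangle|\le C\varepsilon^\mu[u]_\sigma[w]_\sigma. \tag{2.5}$$
We also have $|\langle\tilde Su,w\rangle|\le\|e^{-\sigma(\Delta+1)/2}u\|\,\|e^{-\sigma(\Delta+1)/2}w\|$. Once $C\varepsilon^\mu\le\frac12$, the Cauchy–Schwarz inequality in $\mathbb R^2$ yields
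$$|\langle\tilde Pu,w\rangle|\le\big(\|u\|^2-\tfrac12[u]_\sigma^2\big)^{1/2}\big(\|w\|^2-\tfrac12[w]_\sigma^2\big)^{1/2}.$$
Hence each of the operators $Q=\tilde P,\tilde P^*,\tilde S$ satisfies
$$\|Qu\|^2\le\|u\|^2-\tfrac12[u]_\sigma^2. \tag{2.6}$$

Let $W_j=e^{-i\varepsilon_jV}$ and $\sigma_j=\eta_j\varepsilon_j$. Telescoping gives
$$\Big\langle\Big(\prod_jW_j\tilde P_j-\prod_jW_j\tilde S_j\Big)u,w\Big\rangle=\sum_j\langle(\tilde P_j-\tilde S_j)u_j,w_j\rangle,$$
where $u_N=u$, $u_{j-1}=W_j\tilde S_ju_j$, $w_1=W_1^*w$ and $w_{j+1}=W_{j+1}^*\tilde P_j^*w_j$. By (2.6),
$$\sum_j[u_j]^2_{\sigma_j}\le2\|u\|^2,\qquad\sum_j[w_j]_{\sigma_j}^2\le2\|w\|^2.$$
So (2.5) bounds the sum by $C|\tau|^\mu\|u\|\|w\|$. Removing the factors $e^{-\sigma_j}$ costs at most $e^t$. Since $\|P_{z_j}\|\le e^{\sigma_j}$, estimate (2.4) lets us replace each $W_jP_{z_j}$ by $A_{z_j}$ with total error $C|\tau|^\mu$. This proves (2.1).

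Finally, as $\varepsilon,\eta\to0$,
$$\varepsilon^{-1}\big(e^{-i\varepsilon V}e^{-(i+\eta)\varepsilon\Delta}-e^{-i\varepsilon L}\big)u\to0$$
uniformly for $u$ in compact subsets of $\operatorname{dom}L$. Apply this to the orbit $\{e^{-isL}u:0\le s\le t\}$ and telescope once more. The product of contractions in (2.1) then converges to $e^{-itL}$ on $\operatorname{dom}L$, and hence strongly. ∎

*Proof of Theorem 2.2.* Call $t$ good if convergence holds for all $u$ and all sequences of partitions of $[0,t]$ with mesh tending to zero. If $t$ is good, the uniform boundedness principle gives $C$ and $\varepsilon_0$ such that $\|U_\tau\|\le C$ whenever $|\tau|\le\varepsilon_0$.

Suppose that $t-\varepsilon$ is good as well, with $\varepsilon\le\varepsilon_0$. Take partitions whose first step is $\varepsilon$ and whose other steps tend to zero. We obtain
$$\|P_z\|=\|P_ze^{-i(t-\varepsilon)\Delta}\|\le C,\qquad z=\varepsilon^{1+\alpha}+i\varepsilon.$$
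By Proposition 2.6, this is impossible for small $\varepsilon$. Thus every good time is isolated from the left among the good times, so there are only countably many. ∎

## 3 The Estimate for One Time Step

This section proves Proposition 2.5.

### 3.1 Smoothing the Double

Reparametrize the normal geodesics to get a collar $\partial M\times[0,\rho_0)$ in which the volume is $d\mathrm{vol}_{\partial M}\,d\rho$. Along $\partial M$, the field $\partial_\rho$ is the unit normal. Use this collar to form the double $\hat M$, and extend $\rho$ to a smooth function whose zero set is the interface $\Sigma$. Trivialize $\mathcal V$ along the normal geodesics by parallel transport, and glue its two copies by $B$.

The volume form of $\hat M$ is smooth. The metric $g$, the connection and $V$ are smooth up to $\Sigma$ from either side. They are continuous across $\Sigma$, because $B$ is parallel and commutes with $V$. Reflected geodesics unfold to $C^1$ curves in $\hat M$, and $B$-parallel transport becomes ordinary transport. The operators $\Delta$, $P_z$, $A_z$ are the restrictions of the corresponding operators on $\hat M$ to sections invariant under exchange of the two copies. We may therefore work on $\hat M$.

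Let $g^\pm$ be smooth extensions of the metric from the two sides, and let $\chi$ be a smooth step function which is $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. For small $a>0$, define $g_a$ as
$$\chi(\rho/a)g^++(1-\chi(\rho/a))g^-,$$
rescaled conformally to have the same volume form as $g$. Interpolate the connections in the same way to get $\nabla^a$. Write $\mathbf 1_a$ for the indicator of the *layer* $\{|\rho|\le a\}$. The two extensions differ by $O(\rho)$, so in a fixed finite atlas the coefficients $c_a$ of $g_a$ and $\nabla^a$ satisfy
$$|c_a-c|\lesssim a\mathbf 1_a,\qquad|\partial_ac_a|\lesssim\mathbf 1_a,\qquad|\partial^kc_a|\lesssim1+a^{1-k}\mathbf 1_a\quad(k\ge1). \tag{3.1}$$
In particular, the Christoffel symbols $\Gamma$ and the curvature of $\nabla^a$ are uniformly bounded, while $|\partial\Gamma|+|\mathrm{Rm}|\lesssim1+a^{-1}\mathbf 1_a$.

We write $d_a$, $\Delta_a$, $P_z^a$, $A^a_z$ and $S^a\hat M$ for the objects belonging to $(g_a,\nabla^a)$. They all refer to the same $L^2$ space. For $\theta\in S^a\hat M$ with foot point $x$, let $\gamma_\theta$ be the geodesic and $T_a(\theta,s)$ the transport from $\gamma_\theta(s)$ back to $x$.

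A geodesic that crosses the layer transversally spends time $O(a)$ there and has bounded acceleration. So, for almost every initial vector, the $g_a$-geodesic and its transport converge to the unfolded reflected ones as $a\to0$. By dominated convergence on continuous sections, and by the norm bound (3.3) below, $P^a_z\to P_z$ and $A^a_z\to A_z$ strongly. It thus suffices to prove estimates that are uniform in $a$.

Fix a small $\kappa>0$. The symbol $\lessapprox$ means $\lesssim$ up to a factor $\varepsilon^{-C\kappa}$, where $C$ depends only on $n$. Set
$$\delta=\varepsilon^{1/2-\kappa},\qquad\Lambda=\frac{|\zeta|}{\operatorname{Re}\zeta},\qquad R=|\zeta|^{1/2-\kappa}\Lambda^{1/2},\qquad\Theta(\zeta)=|\zeta|^{1/2-(n+1)\kappa}\Lambda^{n/2}.$$
Here the complex time is $\zeta=tz$, where $0<t\le1$ and $z$ lies in
$$\mathcal D=\{\varepsilon^{1+\alpha}/2\le\operatorname{Re}z\le2\varepsilon,\quad\varepsilon/2\le|\operatorname{Im}z|\le2\varepsilon\}.$$
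We always take $0<a\le\delta$. Since $\alpha<1/2$, for small $\kappa$ we have
$$R^2=o(\delta),\qquad(R+\delta)\Lambda^{1/2}\lesssim1,\qquad\text{and}\quad\delta\lesssim R\ \text{ if }t=1. \tag{3.2}$$

Suppose that a measurable factor bounded by $c$ is inserted in the integral defining $P_\zeta^a$. By Liouville's theorem, the resulting operator has norm at most
$$c\int_{\mathbb R^n}|G_\zeta(|v|)|\,dv=c\Lambda^{n/2}. \tag{3.3}$$
If the factor vanishes for $|v|\le R/2$, the bound improves by $O(\exp(-|\zeta|^{-2\kappa}/32))$. We call such terms *tails*. Fix a smooth cutoff $\phi=\phi(s/R)$ that equals $1$ for $s\le R/2$ and $0$ for $s\ge R$.

We also need a transport that is independent of $a$. In a chart where $\nabla=d+\omega$, take $1+\omega_x(y-x)$, and patch these expressions with a partition of unity in $x$. This gives maps $T(x,y):\mathcal V_y\to\mathcal V_x$ near the diagonal, smooth in $y$, with
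$$|\nabla^a_yT|\lesssim d_a(x,y)+a,\qquad|\Delta_{a,y}T|\lesssim1,\qquad|T(x,\gamma_\theta(s))-T_a(\theta,s)|\lesssim s(s+a). \tag{3.4}$$
The last estimate follows by integrating the first.

### 3.2 Integrals along Geodesics

Choose $c>0$ with $d\rho\ne0$ on $\{|\rho|\le2c\}$. The weight
$$\beta(\theta)=\frac{R}{R+(|\rho(x)|-c)_++|d\rho(\theta)|}$$
measures how close $\theta$ is to a glancing direction. It satisfies $R\lesssim\beta\le1$, and its integral over each unit sphere is $O(R|\log R|)$. As $(\rho\circ\gamma_\theta)''$ is bounded, we have $\beta(\dot\gamma_\theta(s))\asymp\beta(\theta)$ for $0\le s\le2R$. Liouville's theorem gives
$$\int_{S^a\hat M}\beta(\theta)\,|f(\gamma_\theta(s))|^2\,d\theta\lesssim R|\log R|\,\|f\|^2\qquad(0\le s\le2R). \tag{3.5}$$

Call $\theta$ *steep* if $|d\rho(\theta)|\ge C_1R$. We choose $C_1$ so large that $(\rho\circ\gamma_\theta)'$ then stays within a factor $2$ of its initial value on $[0,R]$. Suppose that $\gamma_\theta|_{[0,R]}$ meets the layer. If $\theta$ is steep, then $\beta\asymp R/|d\rho(\theta)|$; otherwise $\beta\asymp1$. Hence
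$$\int_0^R\mathbf 1_a(\gamma_\theta)\,ds\lesssim\begin{cases}a\beta/R&\text{if $\theta$ is steep,}\\ R\beta&\text{otherwise.}\end{cases} \tag{3.6}$$

In a parallel frame along $\gamma_\theta$, let $Z$ and $Z_1$ be the matrix Jacobi fields with initial data $(0,1)$ and $(1,0)$. Then $J=\det(Z/s)$ is the Jacobian of the exponential map. The norm $\|\cdot\|_{BV}$ is the supremum plus the total variation in $s$; it is submultiplicative.

**Lemma 3.1.** *There is a constant $A$ with the following property. Call a pair $(x,y)$ regular if $a+|\rho(x)|+|\rho(y)|\ge AR^2$. A regular pair is joined by at most one $g_a$-geodesic of length at most $R$. On such a geodesic, $J\ge1/2$ and*
$$\|J-1\|_{BV}+\|s\,\partial_s\log J\|_{BV}+|Z/s-1|+|Z_1-1|\lesssim\beta(\theta).$$

*Proof.* Work in a convex chart, with $\rho$ as a coordinate if $x$ is near $\Sigma$. Let $q:[0,1]\to\hat M$ be any curve from $x$ to $y$ with $|q''|\le CR^2$. We claim that, for large $A$,
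$$\int_0^1a^{-1}\mathbf 1_a(q)\,dt\le\frac{10}{AR^2}. \tag{3.7}$$
This is clear if $a\ge AR^2/10$. Otherwise $|\rho(x)|+|\rho(y)|\ge\frac9{10}AR^2$. The curve is $O(R^2)$-close in $C^1$ to the straight segment. If it meets the layer, the segment contains a point with $|\rho|\le AR^2/5$, and so $|\rho(y)-\rho(x)|\ge AR^2/2$. Then $|(\rho\circ q)'|\ge AR^2/4$ throughout, which proves (3.7).

Let $q_0,q_1$ be two geodesics from $x$ to $y$ of length at most $R$, and put $e=q_1-q_0$. Subtract the geodesic equations and apply (3.7) to the curves $q_0+\lambda e$, $0\le\lambda\le1$. This gives
$$\|e''\|_{L^1}\le C(R+A^{-1})\|e'\|_\infty\le C(R+A^{-1})\|e''\|_{L^1}.$$
So $e=0$ when $A$ is large and $R$ is small.

Let $s_*$ be the length of the geodesic, and put $k=s_*\int_0^{s_*}|\mathrm{Rm}|\,ds$. By (3.7), $k\le C(R^2+A^{-1})$ is small. Also $k\lesssim\beta$. This follows from (3.6) if $\theta$ is steep, and it is clear if the layer is not met. In the remaining case $\beta\asymp1$.

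The Jacobi equation now gives $|Z|\le2s$, $\|Z'-1\|_{BV}\lesssim k$ and $|Z_1-1|\lesssim k$. Since $Z(s)/s=\int_0^1Z'(\lambda s)\,d\lambda$, we also have $\|Z/s-1\|_{BV}\lesssim k$. It remains to use
$$s\,\partial_s\log J=\operatorname{tr}\big(Z'(Z/s)^{-1}-1\big).\qquad∎$$

By (3.2), all pairs are regular when $a=\delta$.

For a function $\Phi(x,y)$ and an amplitude $b(\theta,s)$, define
$$\mathcal E_a(b,\Phi)=\int_{S^a\hat M}\int_0^Rb(\theta,s)\,\Phi(x,\gamma_\theta(s))\,G_\zeta(s)\,s^{n-1}\,ds\,d\theta,\qquad\mathbf N(b)=\sup_\theta\frac{\|(s/R)\,b(\theta,\cdot)\|_{BV}}{\beta(\theta)}.$$
The next lemma is the source of cancellation. It uses the Carleson–Hunt theorem [6, 16] in the following form: the maximal function
$$\mathcal Cf(\xi)=\sup_I\Big|\int_Ie^{-i\xi s}f(s)\,ds\Big|,$$
with the supremum over bounded intervals, satisfies $\|\mathcal Cf\|_{L^2(\mathbb R)}\le C\|f\|_{L^2(\mathbb R)}$.

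**Lemma 3.2.** *Let $\Phi_0(x,y)=\langle T(x,y)u(y),w(x)\rangle$. Then*
$$|\mathcal E_a(b,\Phi_0)|\lesssim\mathbf N(b)\,\Theta(\zeta)\,\|u\|\|w\|.$$
*The same holds with $T_a$ in place of $T$, and for amplitudes with values in $\operatorname{End}\mathcal V_x$.*

*Proof.* By (3.2)–(3.4), replacing $T$ by $T_a$ costs $\mathbf N(b)R(R+\delta)\Lambda^{n/2}\lesssim\mathbf N(b)\Theta$.

Let $\nu=\operatorname{Im}\zeta/4|\zeta|^2$, so that $|\nu|\asymp|\zeta|^{-1}$. Put
$$f_\theta(s)=T_a(\theta,s)u(\gamma_\theta(s)),\qquad\mathcal M(\theta)=\sup_{I\subset[0,R]}\Big|\int_Ie^{i\nu s^2}f_\theta(s)\,ds\Big|.$$
Since $n\ge2$, the function $b\,s^{n-1}e^{-i\nu s^2}G_\zeta(s)$ has $BV$ norm $\lesssim\mathbf N(b)\beta R^{n-1}|\zeta|^{-n/2}$. Integration by parts gives
$$|\mathcal E_a|\lesssim\mathbf N(b)\,R^{n-1}|\zeta|^{-n/2}\int_{S^a\hat M}\beta\,\mathcal M\,|w(x)|\,d\theta .$$
For $0\le r\le R$, expanding the square in $e^{i\nu(s-r)^2}$ shows that
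$$\mathcal M(\dot\gamma_\theta(r))\le\mathcal C\big[e^{i\nu s^2}f_\theta\mathbf 1_{[0,2R]}\big](2\nu r).$$
Therefore
$$\int_0^R\mathcal M(\dot\gamma_\theta(r))^2\,dr\lesssim|\zeta|\int_0^{2R}|u(\gamma_\theta(s))|^2\,ds.$$
Multiply by $\beta(\theta)$ and integrate over $S^a\hat M$. Liouville's theorem, the slow variation of $\beta$ and (3.5) give
$$\int\beta\mathcal M^2\,d\theta\lesssim|\zeta|\,R|\log R|\,\|u\|^2.$$
By Cauchy–Schwarz, $|\mathcal E_a|\lesssim\mathbf N(b)(R^2/|\zeta|)^{(n-1)/2}R|\log R|\,\|u\|\|w\|$. This is the assertion. ∎

We now compare the metrics $g_a$ and $g_\delta$. Put
$$\mathcal K_a(\Phi)=\iint(\phi G_\zeta)(d_a(x,y))\,\Phi(x,y)\,dx\,dy.$$

**Lemma 3.3.** *Let $\zeta=z\in\mathcal D$. There are amplitudes with $\mathbf N(b')+\mathbf N(b'')\lesssim1$ and $\mathbf N(b_{a'})\lesssim\delta/\varepsilon$ such that, for all continuous $\Phi$,*
$$\mathcal E_a(\phi,\Phi)-\mathcal K_\delta(\Phi)=\mathcal E_a(b',\Phi)+\mathcal E_\delta(b'',\Phi)+\int_a^\delta\mathcal E_{a'}(b_{a'},\Phi)\,da'.$$

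The total weight of the last term is $\delta^2/\varepsilon=\varepsilon^{-2\kappa}$.

*Proof.* Let $\psi(x,y)$ be a smooth increasing function of $(|\rho(x)|+|\rho(y)|)/AR^2$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Regard $\psi(x,\gamma_\theta(s))$ as an amplitude.

Its variation on $[0,R]$ is $O(1)$. Indeed, $\rho\circ\gamma_\theta$ is monotone if $\theta$ is steep, and has variation $O(R^2)$ otherwise. Moreover, $\mathbf N(1-\psi)\lesssim1$. To see this, suppose that $1-\psi$ does not vanish identically along $\gamma_\theta$. If $\theta$ is not steep, then $\beta\asymp1$. If $\theta$ is steep, then $1-\psi$ is supported where $s\lesssim R^2/|d\rho(\theta)|\asymp R\beta$.

Pairs in the support of $\psi$ are regular for every $a$. By Lemma 3.1, we can use geodesic polar coordinates there, and so $\mathcal K_a(\psi\Phi)=\mathcal E_a(\phi\psi J,\Phi)$. For $a=\delta$ we can use them everywhere. Thus
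$$\mathcal E_a(\phi,\Phi)=\mathcal K_a(\psi\Phi)+\mathcal E_a(b',\Phi),\qquad b'=\phi(1-\psi)+\phi\psi(1-J),$$
$$\mathcal K_\delta(\psi\Phi)=\mathcal K_\delta(\Phi)+\mathcal E_\delta(b'',\Phi),\qquad b''=-\phi(1-\psi)J.$$
The bounds on $b'$ and $b''$ follow from Lemma 3.1, applied along each geodesic up to the last time at which the amplitude containing $J$ is nonzero.

Finally, differentiate $\mathcal K_a(\psi\Phi)$ in $a$. The first variation of length gives $-\partial_a\mathcal K_a(\psi\Phi)=\mathcal E_a(b_a,\Phi)$, with
$$b_a=\psi J\,\Big(\frac{s\phi}{2z}-\partial_s\phi\Big)\cdot\frac12\int_0^s(\partial_ag_a)(\dot\gamma_\theta,\dot\gamma_\theta)\,ds'.$$
The bracket has $BV$ norm $O(R/\varepsilon)$. By (3.1), (3.2) and (3.6), the integral has $BV$ norm $O(\delta\beta/R)$. ∎

### 3.3 Comparison with the Semigroup

For fixed $\varepsilon$ and $a$, the operator
$$E(z)=P_z^a-e^{-z\Delta_\delta}$$
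is holomorphic in $\operatorname{Re}z>0$ and satisfies $E(z)^*=E(\bar z)$. We estimate it first in $L^2$.

**Lemma 3.4.** *For $z\in\mathcal D$, we have $\|E(z)\|\lessapprox\varepsilon^{1/2}\Lambda^{n/2}$.*

*Proof.* Let $K_\zeta$ be the operator with kernel $(\phi G_\zeta)(d_\delta(x,y))\,T(x,y)$. By (3.3) and (3.4), $\langle P^a_zu,w\rangle$ differs from $\mathcal E_a(\phi,\Phi_0)$ by $O(\Theta(z))\|u\|\|w\|$. Lemmas 3.2 and 3.3 therefore give $\|P_z^a-K_z\|\lessapprox\Theta(z)$.

In $g_\delta$-polar coordinates about $x$, we have
$$\zeta(\partial_\zeta+\Delta_{\delta,y})(G_\zeta T)=G_\zeta\Big(\tfrac12\,s\,\partial_s\log J\cdot T+s\nabla^\delta_sT+\zeta\,\Delta_{\delta,y}T\Big).$$
The first term yields an integral $\mathcal E_\delta(b,\Phi_0)$ with $b=\frac12\phi J\,s\,\partial_s\log J$. Here $\mathbf N(b)\lesssim1$ by Lemma 3.1. The other two terms are $G_\zeta\cdot O(R(R+\delta))$ by (3.4), and (3.3) applies to them. Derivatives of the cutoff, in $s$ or through the dependence of $R$ on $t$, produce tails. Hence
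$$\|\partial_tK_{tz}+zK_{tz}\Delta_\delta\|\lesssim\Theta(tz)/t.$$
The right side has integral $O(\Theta(z))$ over $0<t\le1$, and $K_{tz}\to1$ strongly as $t\to0$. Integrating the derivative of $K_{tz}e^{-(1-t)z\Delta_\delta}$ gives $\|K_z-e^{-z\Delta_\delta}\|\lesssim\Theta(z)$. ∎

At low frequencies the damping is weak, and we need a better bound. We first prove it away from the imaginary axis, where no cancellation is required.

**Lemma 3.5.** *Let $z\in\mathcal D$ with $\operatorname{Re}z\ge\varepsilon/2$. For $j,k\in\{0,1\}$,*
$$|\langle E(z)u,w\rangle|\lessapprox\varepsilon^{(1+j+k)/2}\|u\|_j\|w\|_k.$$

*Proof.* By Lemma 3.4 and by taking adjoints, we may assume that $j=1$. We may also take $u,w$ smooth. Here $\Lambda\asymp1$ and $R\asymp\delta$.

*Step 1: comparison of $P_z^a$ and $P^\delta_z$.* Put $Du(x,y)=T(x,y)u(y)-u(x)$ and
$$\Psi_0=\langle Du,w(x)\rangle,\qquad\Psi_1=-\tfrac12\langle Du,Dw\rangle.$$
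If $T$ is replaced by $T_a$, the integral of either function against $G_z$ over $T\hat M$ equals $\langle(P^a_z-1)u,w\rangle$. For $\Psi_1$ this follows from the invariance and reversibility of the flow. By (3.4), for $s\le R$,
$$|Du(x,\gamma_\theta(s))|\le\int_0^R|\nabla^au|(\gamma_\theta)\,ds'+CR^2|u(\gamma_\theta(s))|. \tag{3.8}$$
It follows that
$$\langle(P_z^a-1)u,w\rangle=\mathcal E_a(\phi,\Psi_k)+O(R^{2+k})\|u\|_1\|w\|_k.$$
For any amplitude $b$, we have $|b|\le\mathbf N(b)\beta R/s$, and $R\int_0^\infty|G_z|s^{n-2}ds\lessapprox1$. So (3.5), (3.8) and Cauchy–Schwarz give
$$|\mathcal E_a(b,\Psi_k)|\lessapprox\mathbf N(b)\,R^{2+k}\|u\|_1\|w\|_k.$$
Apply Lemma 3.3 with $a$ and with $\delta$, and subtract. This proves the required bound for $P_z^a-P_z^\delta$.

*Step 2: comparison of $P_z^\delta$ and $e^{-z\Delta_\delta}$.* We use the metric $g_\delta$ and keep $R=R(z)$ fixed. Let $F(x,v)\in\mathcal V_x$ be $u(\exp_xv)$, transported back to $x$. Denote horizontal and vertical derivatives in an orthonormal frame by $\nabla^h_i$ and $\nabla_i^v$. Both $\sum v_i\nabla^v_iF$ and $\sum v_i\nabla_i^hF$ are the derivative of $F$ along the geodesic flow. Also
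$$\partial_\zeta G_\zeta=-\tfrac1{2\zeta}\operatorname{div}_v(vG_\zeta),\qquad\partial_{v_i}G_\zeta=-\tfrac{v_i}{2\zeta}G_\zeta .$$
Integrating by parts in $v$, then along the flow, and again in $v$, we find
$$\langle\partial_\zeta P^\delta_\zeta u,w\rangle=\frac1{2\zeta}\int G_\zeta\sum_iv_i\langle\nabla^h_iF,w\rangle=-\frac1{2\zeta}\int G_\zeta\sum_iv_i\langle F,\nabla_iw\rangle=-\int G_\zeta\sum_i\langle\nabla_i^vF,\nabla_iw\rangle.$$
Consequently
$$\langle(\partial_\zeta+\Delta_\delta)P^\delta_\zeta u,w\rangle=\int_{T\hat M}G_\zeta\sum_i\langle\nabla^h_iF-\nabla^v_iF,\nabla_iw\rangle.$$
The two derivatives of $F$ are the derivatives of $u$ in the directions $Z_1e_i$ and $Ze_i/s$, plus terms from the bounded curvature of $\nabla^\delta$. For $|v|\le R$, Lemma 3.1 bounds their difference by $C\beta|\nabla u|+CR|u|$. For $|v|>R$, the Jacobi fields are $O(e^{C|v|/\sqrt\delta})$. This growth is absorbed by the Gaussian, since $R\sqrt\delta\gg\varepsilon$. With (3.5), we get
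$$|\langle(\partial_\zeta+\Delta_\delta)P^\delta_\zeta u,w\rangle|\lessapprox\varepsilon^{1/2}\|u\|_1\|w\|_1,$$
uniformly for $\zeta=tz$ with $0<t\le1$.

Now integrate the derivative of $e^{-(1-t)z\Delta_\delta}P_{tz}^\delta u$, and use
$$\|e^{-(1-t)\bar z\Delta_\delta}w\|_1\lesssim((1-t)\varepsilon)^{-(1-k)/2}\|w\|_k.\qquad∎$$

To approach the imaginary axis, we shall expand $E$ in a Taylor series. High derivatives of $E$ are small at low frequencies, which allows Lemma 3.4 to be improved for them. Fix an even integer $p\ge1+1/\kappa$.

**Lemma 3.6.** *Let $\varepsilon^{1+\alpha}\le\sigma\le\varepsilon$ and $\mathcal R=\sigma^pE^{(p)}(\sigma+i\varepsilon)$. For $j,k\in\{0,1\}$,*
$$|\langle\mathcal Ru,w\rangle|\lessapprox\varepsilon^{1/2}(\varepsilon/\sigma)^{n/2}\sigma^{(j+k)/2}\|u\|_j\|w\|_k.$$

*Proof.* Here $\Lambda\asymp\varepsilon/\sigma$. Cauchy's estimate on a disc of radius $\sigma/2$ and Lemma 3.4 give
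$$\|\mathcal R\|\lessapprox\varepsilon^{1/2}\Lambda^{n/2}. \tag{3.9}$$

Let $e^{isX}$ be the unitary group on sections over $S^a\hat M$ given by the geodesic flow and parallel transport. Let $\pi^*$ be the pullback from $\hat M$, normalized to be an isometry, and let $\pi_*$ be its adjoint. Using the symmetry $\theta\mapsto-\theta$, we have
$$P^a_z=\pi_*\,m_z(X)\,\pi^*,\qquad m_z(\omega)=\int_{\mathbb R^n}G_z(|v|)\cos(|v|\omega)\,dv.$$
All derivatives of $v\mapsto\cos|v|$ are bounded. So the heat equation for $G_z$ gives $|\partial_z^pm_z|\lesssim\Lambda^{n/2}\omega^{2p}$, while Cauchy's estimate gives $|\partial_z^pm_z|\lesssim\Lambda^{n/2}\sigma^{-p}$. Put $h(\omega)=\min(1,\sigma^{1/2}|\omega|)^p$. The spectral theorem yields
$$|\langle\mathcal Ru,w\rangle|\lesssim\Lambda^{n/2}H(u)H(w),\qquad H(u)=\|h(X)\pi^*u\|+\|h(\Delta_\delta^{1/2})u\|\le2\|u\|. \tag{3.10}$$

Fix a smooth reference metric and connection $\nabla^\circ$ on $\hat M$, and let $\lambda=\varepsilon^\kappa\sigma^{-1/2}$. Then $\lambda\ge1/\delta$. Cutting the spectrum of the reference Laplacian at $\lambda^2$, we write $u=u'+u''$ with
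$$\|u''\|\lesssim\lambda^{-1}\|u\|_1,\qquad\|u'\|_{H^l}\lesssim\lambda^{l-1}\|u\|_1\quad(l\ge1).$$
We claim that
$$H(u')\lesssim\sigma\|u\|_1. \tag{3.11}$$

By (3.1), the derivatives of order $l$ of the coefficients of $\Delta_\delta$ are $O(\lambda^l)$. Hence $\|\Delta_\delta^{p/2}u'\|\lesssim\lambda^{p-1}\|u\|_1$. The second term of $H(u')$ is therefore at most a constant times $\|u\|_1$ multiplied by
$$\sigma^{p/2}\lambda^{p-1}=\sigma^{1/2}\varepsilon^{\kappa(p-1)}\le\sigma.$$

For the first term, let $F_l(\theta)=((\nabla^\circ)^lu')(\theta,\dots,\theta)$. The Christoffel symbols, the connection forms and the first derivatives of the latter are bounded uniformly in $a$. So
$$(iX)^2\pi^*u'=F_2+E_1,\qquad iXF_l=F_{l+1}+E_l\quad(l\ge2),$$
up to the normalization of $\pi^*$, with $\|F_l\|+\|E_l\|\lesssim\lambda^{l-1}\|u\|_1$. Use these identities successively, together with $h(\omega)|\omega|^{-l}\le\sigma^{l/2}$ for $l\le p$. This gives
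$$\|h(X)\pi^*u'\|\lesssim\Big(\sigma^{p/2}\lambda^{p-1}+\sum_{l=1}^{p-1}\sigma^{(l+1)/2}\lambda^{l-1}\Big)\|u\|_1\lesssim\sigma\|u\|_1,$$
which proves (3.11).

Split $u$ in this way if $j=1$, and $w$ if $k=1$. Apply (3.9) to the term that contains neither $u'$ nor $w'$. Apply (3.10) and (3.11) to the others. Since $\lambda^{-1}\lessapprox\sigma^{1/2}$ and $\sigma\le\varepsilon^{1/2}\sigma^{1/2}$, the lemma follows. ∎

*Proof of Proposition 2.5.* Let $z=\sigma+i\varepsilon$ and $z_0=\varepsilon+i\varepsilon$. Taylor's formula reads
$$E(z)=\sum_{l<p}\frac{(\sigma-\varepsilon)^l}{l!}E^{(l)}(z_0)+\frac{1}{(p-1)!}\int_\sigma^\varepsilon(\sigma'-\sigma)^{p-1}E^{(p)}(\sigma'+i\varepsilon)\,d\sigma'.$$
Estimate the sum by Lemma 3.5 and Cauchy's inequality on a disc of radius $\varepsilon/2$. Estimate the integral by Lemma 3.6. Since $j+k\le2\le n$, the function $\sigma'\mapsto(\varepsilon/\sigma')^{n/2}\sigma'^{(j+k)/2}$ is nonincreasing. The integration costs only a logarithm, so
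$$|\langle E(z)u,w\rangle|\lessapprox\varepsilon^{1/2}(\varepsilon/\sigma)^{n/2}\sigma^{(j+k)/2}\|u\|_j\|w\|_k. \tag{3.12}$$

By (3.1), the forms of $\Delta_\delta$ and $\Delta$ differ by $O(\delta)\|u\|_1\|w\|_1$. Duhamel's formula therefore gives
$$|\langle(e^{-z\Delta_\delta}-e^{-z\Delta})u,w\rangle|\lesssim\varepsilon\delta\int_0^1\|e^{-tz\Delta}u\|_1\|e^{-(1-t)\bar z\Delta_\delta}w\|_1\,dt\lesssim\frac{\varepsilon\delta}{\sigma}\,\sigma^{(j+k)/2}\|u\|_j\|w\|_k.$$
This is also bounded by the right side of (3.12). Now $\varepsilon^{1/2}(\varepsilon/\sigma)^{n/2}\le\varepsilon^{(1-n\alpha)/2}$. Choosing $\kappa$ small and letting $a\to0$, we obtain (2.3).

It remains to treat the potential. Let $\bar V(\theta,s)$ be the mean of $V$ over $\gamma_\theta|_{[0,s]}$, transported to $x$. The inverse path-ordered exponential in $A^a_z$ equals
$$(1-i\varepsilon\bar V+O(\varepsilon^2))\,T_a.$$
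As $V$ is Lipschitz on $\hat M$, we have $\|\bar V-V(x)\|_{BV}\lesssim R\lesssim\beta$ on $[0,R]$. Lemma 3.2 and (3.3) give
$$\|A_z^a-e^{-i\varepsilon V}P^a_z\|\lesssim\varepsilon\,\Theta(z)+\varepsilon^2\Lambda^{n/2}.$$
For small $\kappa$, letting $a\to0$ proves (2.4). ∎

## 4 Caustics at a Convex Boundary

This section proves Proposition 2.6. We first reduce it to a problem about a bouncing ball. Let $Y(S)$ solve $Y''=-1$ with $Y(0)=Y_0>0$ and $Y'(0)=v$, reflecting elastically at $Y=0$. Let $k$ be the number of bounces for $0\le S\le1$, and let
$$\mathcal S(Y_0,v)=\int_0^1\big(\tfrac12Y'^2-Y\big)\,dS$$
be the action. Recall that $B=\pm1$.

**Lemma 4.1.** *Let $h>0$, and let $f\in C_c^\infty(0,\infty)$ be real and nonzero. If $\varepsilon\to0$ and $\sigma=o(\varepsilon^{3/2})$, then*
$$\liminf\|P_{\sigma+i\varepsilon}\|\ge\frac{1}{2\sqrt{2\pi h}\,\|f\|^2}\Big|\iint B^ke^{i\mathcal S/h}f(Y(1))f(Y_0)\,dv\,dY_0\Big|.$$

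*Proof.* Scaling the metric multiplies $z$ by a constant. So we may assume that the boundary has curvature $1$ at the convex point. In normal coordinates centred there,
$$g=dy^2+r^2dx^2,\qquad r=1-y+O(|xy|+y^2).$$
Unit speed geodesics satisfy $\ddot y=(r_y/r)(1-\dot y^2)$ and $r^2\dot x^2=1-\dot y^2$.

Let $\nu=\varepsilon/4|z|^2$, $\ell=(2\nu h)^{-1/4}$ and $m=2\nu\ell$. Then $\varepsilon\asymp\ell^4$ and $m\ell^3=1/h$. Moreover,
$$G_z(s)=(4\pi z)^{-1}e^{i\nu s^2-\nu's^2},\qquad\nu'\ell^2\asymp\sigma\varepsilon^{-3/2}\to0.$$
Choose a real $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi(X)\chi(X+1)\,dX\ge\frac12\|\chi\|^2>0$, and put
$$u=e^{-imx}\chi(x/\ell)f(y/\ell^2).$$
At a point of $\operatorname{supp}u$, the value of $P_zu$ is the integral over unit vectors $\theta$ of
$$\mathcal I(\theta)=\int_0^\infty s\,G_z(s)\,B^{\mathrm{refl}}\,u(\gamma_\theta(s))\,ds.$$

The integrand is smooth in $s$, because $u$ vanishes near $\partial M$. Write $s=\ell S$. On the support of the integrand, the phase $\vartheta=\nu s^2-mx(s)$ satisfies
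$$\vartheta'=m(S-\dot x),\qquad\vartheta^{(l)}=O(\ell^{-4})\quad(l\ge2).$$
Each derivative of the amplitude costs $O(\ell^{-2})$. Where $|S-\dot x|\ge\frac12\ell^{1/2}$, every integration by parts therefore gains $\ell^{1/2}$. Because of the factor $s$, the boundary terms at $s=0$ are $O(|z|^{-1}|\vartheta'(0)|^{-2})=O(\ell)$. For $S\ge2$, each integration by parts gains $\ell/S$. So we may insert a smooth cutoff to $S\le3$, with error $O(\ell^\infty)$.

For $S\le3$, both $\dot x$ and $|\dot y|$ change by $O(\ell)$. Write $\dot y(0)=\ell v$. If $|v|$ exceeds a large constant $v_0$, the ray reflects at most once, and the integrand vanishes for $S\ge C/|v|$. There are four cases.

1. If $|\dot x(0)|\le\ell^{1/2}$, the integrand is supported where $s\lesssim\ell^2$. So $\mathcal I=O(1)$, on a set of directions of measure $O(\ell^{1/2})$.
2. If $|\dot x(0)|>\ell^{1/2}$ and $|v|>v_0$, then $S\le|\dot x(0)|/4$ on the support. For $|\dot x(0)|\ge\frac12$ this holds because $v_0$ is large, and otherwise because $|v|\asymp1/\ell$. Hence $\mathcal I=O(\ell)$.
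3. If $|v|\le v_0$ and $\dot x(0)<0$, then $S-\dot x\ge\frac12$, and again $\mathcal I=O(\ell)$.
4. If $|v|\le v_0$ and $\dot x(0)>0$, put $Y=y/\ell^2$. Then $Y''=-1+O(\ell)$, so the ray converges to the bouncing ball, whose reflections are transversal.

In the last case, $\dot x=1+\ell^2(Y-\frac12Y'^2)+O(\ell^3)$, and hence
$$\nu s^2-m(x(s)-x(0))=\nu\ell^2(S^2-2S)+\frac1h\int_0^S\big(\tfrac12Y'^2-Y\big)\,dS'+O(\ell).$$
All terms after the first can be absorbed in an amplitude whose $S$-derivatives are bounded uniformly in $\ell$. Since $\nu\ell^2\to\infty$, stationary phase applies at $S=1$. With $d\theta=(1+o(1))\ell\,dv$, the resulting constant has modulus
$$\frac{\ell^3}{4\pi|z|}\sqrt{\frac{\pi}{\nu\ell^2}}\longrightarrow\frac1{\sqrt{2\pi h}}.$$
Its argument does not depend on the ray. Thus $|\langle P_zu,u\rangle|/\|u\|^2$ converges to
$$\frac{\int\chi(X)\chi(X+1)\,dX}{\|\chi\|^2}\cdot\frac1{\sqrt{2\pi h}\,\|f\|^2}\Big|\iint B^ke^{i\mathcal S/h}f(Y(1))f(Y_0)\,dv\,dY_0\Big|.$$
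The restriction $|v|\le v_0$ has been dropped, since $f(Y(1))f(Y_0)=0$ for larger $|v|$. ∎

*Proof of Proposition 2.6.* A ball dropped from height $1/8$ returns to its starting point at time $1$, and nearby trajectories focus there in a cusp. We test on this cusp. For small $q>0$, let
$$f(Y)=f_0\big((Y-\tfrac18)/q\big),$$
where $f_0\ge0$ is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Then $\|f\|^2\asymp q$.

The speed at a bounce is $c=(2Y_0+v^2)^{1/2}$, and $Y'(1)=v-1+2kc$. By conservation of energy, $Y(1)=Y_0$ if and only if $2kc=1$ or $2v=1-2kc$. For $Y_0=1/8$, the only solutions are $(k,v)=(0,\frac12)$ and $(k,v)=(1,0)$. On the support of the integrand in Lemma 4.1, $v$ is bounded uniformly in $q$ and $|Y(1)-Y_0|\le2q$. By continuity, $v$ is close to $\frac12$ or to $0$ when $q$ is small.

Near $v=\frac12$ we have $Y(1)-Y_0=v-\frac12$. This part contributes $O(q^2)$ to the double integral.

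Near $v=0$ we have $k=1$. Put $\xi=Y_0-\frac18$ and
$$\varsigma=2c-1=(1+8\xi+4v^2)^{1/2}-1.$$
Then $Y'(1)=v+\varsigma$ and, for $|\xi|\le q$,
$$Y(1)-Y_0=-\varsigma(v+\varsigma/2)=-2v^3+O(v^4+q|v|+q^2).$$
So this part of the support lies in the box $|\xi|\le q$, $|v|\le2q^{1/3}$. Moreover, $f(Y(1))f(Y_0)=1$ for $|\xi|\le q/4$ and $|v|\le q^{1/3}/4$.

The first variation of the action is
$$d\mathcal S=Y'(1)\,dY(1)-v\,dY_0=\varsigma\,d\xi+(v+\varsigma)\,d(Y(1)-Y_0).$$
On the box, it gives $\partial_\xi\mathcal S=O(q^{2/3})$ and $\partial_v\mathcal S=O(q)$. Hence $\mathcal S$ varies there by at most $C_2q^{4/3}$. Take $h=C_2q^{4/3}$, so that the phase $\mathcal S/h$ varies by at most $1$ on the box. The double integral then has modulus at least
$$c_1q^{4/3}-O(q^2),$$
with $c_1>0$. Lemma 4.1 yields
$$\liminf\|P_{\sigma+i\varepsilon}\|\gtrsim q^{-2/3}\cdot q^{-1}\cdot q^{4/3}=q^{-1/3}.$$
Since $q$ can be arbitrarily small, the proposition follows. ∎
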